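# The Optimal Size of Statistically Secure Encodings of OR

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a decomposable randomized encoding (DRE), $n$ parties with shared randomness each encode one bit, so that the messages reveal a function of the bits and nothing else. For OR with statistical error $\varepsilon$, the best known size was $O(n\cdot\min\{\log n,\log(1/\varepsilon)\})$, and the only superlinear lower bound grew at an extremely slow rate. We show that the optimal size is
$$\Theta\big(n\cdot\min\{\log n,\ \log\log(1/\varepsilon)\}\big).$$
Our construction improves the dependence on the security parameter exponentially. In particular, negligible error is achievable with $O(n\log\log n)$ bits, although perfect security requires $\Omega(n\log n)$.

Our lower bound applies to every symmetric function: a function of minimal period $a$ needs size $\Omega(n\log\min\{a,\log(1/\varepsilon)\})$. It also replaces the non-primitive-recursive parameters in the Holmgren–Wu classification of symmetric functions with a polynomial input length and a singly exponential error threshold.

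## 1 Introduction

A group of people often wants to announce whether any member has some property without revealing who has it, or how many do. A committee with an anonymous veto is one example. The simplest setting for such tasks is the *private simultaneous messages* model [FKN94, IK97]. The parties share randomness that is hidden from a referee, and each sends the referee one message. When every party holds a single bit, such a protocol is called a *decomposable randomized encoding* (DRE). Its *size* is the total length of the messages.

Two encodings of the $n$-bit OR function are classical. The first, due to Feige, Kilian, and Naor [FKN94], is perfectly secure and uses $O(\log n)$ bits per party. The second, described by Ishai [Ish13], has statistical error $\varepsilon$ and uses $O(\log(1/\varepsilon))$ bits per party. For inverse-polynomial or negligible error, the second is asymptotically no better than the first.

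Lower bounds came much later. Holmgren and Wu [HW26] proved that perfect encodings of OR have superlinear size. Concurrently, Ball, Crawford-Kahrl, Podolskii, and Prior [BCPP26] proved the tight bound $\Omega(n\log n)$. The statistical case remained open. With messages from an alphabet of size $K$ and $n$ large, the best construction has error $\Theta(1/K)$. The lower bound of [HW26] only rules out error below a threshold $\varepsilon_K$ whose reciprocal is not primitive recursive in $K$.

We determine the size of statistical encodings of OR, up to a constant factor, for all $n$ and $\varepsilon$.

### 1.1 Our Results

Let $\mathrm{DRE}_\varepsilon(f)$ be the minimum size of an encoding of $f$ whose correctness and privacy errors are at most $\varepsilon$ (Definition 2.1). We interpret $\log(1/0)$ as $\infty$. Table 1 compares our bounds with earlier ones.

**Theorem 1.1 (Optimal size for OR).** *For all $n\ge2$ and $\varepsilon\in[0,\frac14]$,*
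$$\mathrm{DRE}_\varepsilon(\mathrm{OR}_n)=\Theta\big(n\log\min\{n,\log(1/\varepsilon)\}\big).$$

| Error | Prior upper bound [FKN94, Ish13] | Prior lower bound | **Our work** |
|---|---|---|---|
| $0$ | $O(n\log n)$ | $\Omega(n\log n)$ [BCPP26] | same |
| $1/n$ or $n^{-\log n}$ | $O(n\log n)$ | $\omega(n)$ [HW26] | $\Theta(n\log\log n)$ |
| $2^{-\sigma}$, for $2\le\sigma\le n$ | $O(n\min\{\sigma,\log n\})$ | $\omega(n)$ if $\sigma\to\infty$ [HW26] | $\Theta(n\log\sigma)$ |

*Table 1: Size of decomposable randomized encodings of the $n$-bit OR function.*

Both halves of Theorem 1.1 hold more generally. For a symmetric function $f$, write $f(j)$ for its value on inputs of Hamming weight $j$.

**Theorem 1.2 (Encoding small thresholds).** *Let $1\le t\le n$ and $\varepsilon\in[0,\frac14]$. If $f:\{0,1\}^n\to\{0,1\}$ is symmetric and $f(t)=f(t+1)=\dots=f(n)$, then $f$ has a DRE with error $\varepsilon$ in which every party sends*
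$$O\big(t\log(t+\min\{n,\log(1/\varepsilon)\})\big)\text{ bits.}$$

Let $\mathrm{per}(f)$ be the least $a\ge1$ such that $f(j)=f(j+a)$ for all $0\le j\le n-a$. Thus $\mathrm{per}(f)\le n+1$, with equality for OR.

**Theorem 1.3 (Size required for symmetric functions).** *For every symmetric $f:\{0,1\}^n\to\{0,1\}$ and every $\varepsilon\in[0,\frac14]$,*
$$\mathrm{DRE}_\varepsilon(f)\ \ge\ \frac n{32}\,\log\min\{\mathrm{per}(f),\ \log(1/\varepsilon)\}.$$

Theorem 1.1 is the combination of Theorem 1.2, for $t=1$, and Theorem 1.3. A nonconstant function covered by Theorem 1.2 has period at least $n-t+2$. Hence the same tight bound holds for every such function when $t$ is fixed, including every constant threshold.

Theorem 1.3 is new even for $\varepsilon=0$. In that case, bounds of this form were proved in [BCPP26] for OR, AND, majority, exact majority, and $\mathrm{MOD}_q$.

We derive Theorem 1.3 from a quantitative version of the classification in [HW26]. If $n\ge10K^6$ and a symmetric function has an encoding with alphabet size $K$ and error $2^{-1300K^{10}}$, then its period is at most $2K$ (Theorem 4.1). Together with Theorem 1.2, this shows that the best possible error threshold in that classification is $\varepsilon_K=2^{-K^{\Theta(1)}}$.

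We do not determine the size for every symmetric function. For majority with constant error, for example, Theorem 1.3 gives only a linear bound.

### 1.2 Our Techniques

#### 1.2.1 Encoding OR

The encoding of [FKN94] reveals $\lambda|x| \bmod p$, where $|x|$ is the weight of the input and $\lambda$ is a secret nonzero multiplier. It needs $p>n$, because otherwise an input of weight $p$ looks like the zero input.

We use a prime $p$ of order $\log(1/\varepsilon)$ and add a second test, which only has to detect inputs of weight at least $p$. We partition the parties at random into $m=\Theta(p)$ blocks, with $m<p$. On an input of weight at least $p$, some block has odd weight except with probability $2^{-\Omega(m)}$. Moreover, the *number* of odd blocks is less than $p$, so it cannot wrap around modulo $p$. Thus, up to a small error, $x=0$ exactly when two counters modulo $p$ both vanish.

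We combine the counters into one element of $\mathbb F_{p^2}$ and reveal a random nonzero multiple of it. The second test involves $m$ parities, but each party takes part in only one of them. Each party therefore sends a constant number of field elements.

#### 1.2.2 Lower Bound for Symmetric Functions

Once the shared randomness is fixed, each party has two possible messages. Combining them in all ways gives a *cube* of transcripts. The lower bound of [BCPP26] uses a dimension argument on these cubes to show that transcripts of the zero input are very sparse among all transcripts. Privacy, on the other hand, forces them to be fairly dense. There are two obstacles to using this argument in our setting.

First, it compares sizes of supports, and an arbitrarily small statistical error can enlarge a support drastically. We restrict to $\mathrm{poly}(K)$ parties and replace supports with sets of transcripts whose probability exceeds a threshold. We choose the threshold so that lowering it substantially at most doubles the set.

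Second, a function may be periodic with period $a$ except at one weight. The reduction to OR in [HW26] merges groups of $a$ parties, which raises the alphabet size to $K^a$. We instead *weaken privacy* by also revealing $|x|\bmod a$, which raises the alphabet size only to $Ka$. The density guaranteed by privacy then drops to $(Ka)^{-a}$. This loss is affordable, since the density enters the final bound through its logarithm.

### 1.3 Related Work

**General functions.** Ball, Holmgren, Ishai, Liu, and Malkin [BHILM20] proved $\Omega(n^2/\log n)$ lower bounds for explicit functions. Their method gives nothing superlinear for symmetric functions. Random functions need size $\Omega(n^2)$ [HW26], and every function has a perfect encoding of size $n^{O(\log n)}$ [BPP26].

**Symmetric functions.** Every symmetric function has a perfect encoding of size $n\cdot2^{O((\log\log n)^2)}$ [BPP26]. The works closest to ours are [HW26] and [BCPP26], and our lower bound uses a tool from each. Lemma 4.4 is the local periodicity argument of [HW26], and Lemma 4.5 is the dimension bound of [BCPP26]. Restricting a protocol by conditioning on some parties' messages also appears in those works. We include proofs of all of these.

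**Random partitions.** Treating small weights exactly and large weights by hashing is familiar from probabilistic polynomials (e.g., [STV19]). A public random partition that confines each party to one block is also used in locally private subgraph counting [RSWZ27], where it limits sensitivity rather than message length.

### 1.4 Organization

Section 2 defines the model and states a standard subprotocol. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3. Appendix A contains the proofs of two known lemmas.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, use $\log$ for the base-2 logarithm, and use $d_{\mathrm{TV}}$ for total variation distance.

**Definition 2.1 (DRE).** An *encoding* consists of jointly distributed random variables $(Z_i^b)_{i\in[n],\,b\in\{0,1\}}$, where $Z_i^0$ and $Z_i^1$ lie in a finite alphabet $M_i$. Its *transcript* on input $x$ is $Z^x=(Z_1^{x_1},\dots,Z_n^{x_n})$, and its *size* is $\sum_i\log|M_i|$. It is a *DRE of $f$ with error $\varepsilon$* if the following hold.

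1. *(Correctness)* There is a function $\mathrm{Dec}$ with $\Pr[\mathrm{Dec}(Z^x)\ne f(x)]\le\varepsilon$ for all $x$.
2. *(Privacy)* $d_{\mathrm{TV}}(Z^x,Z^{x'})\le\varepsilon$ whenever $f(x)=f(x')$.

A DRE is *perfectly correct* if the decoder never errs. An *outcome* is a value of $(Z_i^b)_{i,b}$ that has positive probability. Defining privacy through a simulator, or allowing a randomized decoder, changes $\varepsilon$ by at most a factor of 2.

### 2.1 Private Table Lookup

Let $\mathbb F$ be a finite field. A *table space* over $\mathbb Z_a$ is an $\mathbb F$-linear space of functions $\mathbb Z_a\to\mathbb F$ that contains the constants and is closed under shifts of the argument. The next lemma is a standard protocol that goes back to [Kil88, FKN94, IK97]. We follow [BPP26, Lemma 4], which treats the space of all functions. The proof is in Appendix A.

**Lemma 2.2 (Private lookup).** *Let $\mathcal T$ be a table space over $\mathbb Z_a$. Suppose $b\ge1$ parties hold bits $x_1,\dots,x_b$ and share a secret table $T\in\mathcal T$. Using fresh shared randomness, each party can send one element of $\mathbb Z_a\times\mathcal T$ so that the messages determine $y=T(x_1+\dots+x_b)$, and their joint distribution depends on $(T,x)$ only through $y$.*

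## 3 Encoding OR and Small Thresholds

In this section we prove Theorem 1.2. We use the parameters
$$\sigma=\min\{n,\lceil\log(2/\varepsilon)\rceil\},\qquad m=16(\sigma+t),\qquad W=2t^3m,$$
and a prime $p$ with $W<p\le2W$. Let $\mathbb F=\mathbb F_{p^2}$, and fix $\theta\in\mathbb F\setminus\mathbb F_p$.

**Protocol overview.** Let $E=\{j:0\le j<t,\ f(j)\ne f(t)\}$ be the set of exceptional weights. Define $A:\mathbb Z_p\to\mathbb F_p$ and $B:\mathbb Z_{2t}\to\{0,1\}$ by
$$A(y)=\prod_{j\in E}(y-j),\qquad\qquad B(y)=1\iff y\in\{t,\dots,2t-1\}.$$
For OR, we have $A(y)=y$, and $B$ is parity. A map $h:[n]\to[m]$ partitions the parties into blocks, with weights $w_j=\sum_{i:h(i)=j}x_i$. The protocol reveals $h$, together with whether
$$\Phi_h(x)=A(|x|\bmod p)+\theta\sum_{j\in[m]}B(w_j\bmod 2t)\ \in\ \mathbb F$$
is zero.

> **Protocol 1** (encoding of $f$).
>
> *Shared randomness:*
> 1. Draw $h:[n]\to[m]$ and $\lambda\in\mathbb F\setminus\{0\}$ uniformly and independently. Let $J=\{0\}\cup h([n])$.
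> 2. Draw $(\kappa_j)_{j\in J}\in\mathbb F^J$ uniformly subject to $\sum_j\kappa_j=0$.
>
> *Messages:*
>
> 3. Party $i$ sends $h(i)$.
> 4. All parties run a private lookup with table $T_0=\lambda A+\kappa_0$. The table space consists of the polynomial functions $\mathbb Z_p\to\mathbb F$ of degree at most $t$.
> 5. For each $j\in h([n])$, the parties in $h^{-1}(j)$ run a private lookup with table $T_j=\lambda\theta B+\kappa_j$. The table space consists of all functions $\mathbb Z_{2t}\to\mathbb F$.
>
> *Decoding:*
>
> 6. Recover the lookup values $(y_j)_{j\in J}$. Output $1-f(t)$ if $\sum_jy_j=0$, and output $f(t)$ otherwise.

Empty blocks contribute $B(0)=0$, so $\sum_jy_j=\lambda\Phi_h(x)$. The output therefore depends only on $h$ and $x$. Call $h$ *bad for $x$* if this output differs from $f(x)$.

**Lemma 3.1 (Bad partitions are rare).** *If $|x|<p$, then no $h$ is bad for $x$. If $|x|\ge p$, then $\Pr[h\text{ is bad for }x]\le2^{-\sigma}$.*

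*Proof.* Since $\theta\notin\mathbb F_p$ and $m<p$, we have $\Phi_h(x)=0$ if and only if $A(|x|\bmod p)=0$ and $B(w_j\bmod2t)=0$ for every $j$.

If $|x|<t$, then every $w_j$ is less than $t$. So $\Phi_h(x)=0$ exactly when $|x|\in E$, and the output is correct. If $t\le|x|<p$, then $A(|x|)\ne0$, and the output is $f(t)=f(x)$.

Now suppose $|x|\ge p>W$. An error requires $B(w_j\bmod2t)=0$ for all $j$. Fix $W$ parties that hold a 1, and condition on the values of $h$ at all other parties. Let $N_j$ be the number of the fixed parties that land in block $j$. There are sets $S_j\subseteq\mathbb Z_{2t}$ of size $t$ such that an error requires $N_j\bmod2t\in S_j$ for all $j$.

Let $N'_1,\dots,N'_m$ be independent Poisson variables with mean $\mu=W/m=2t^3$. Conditioned on their sum being $W$, they are distributed as $N_1,\dots,N_m$. Their sum equals $W$ with probability $e^{-W}W^W/W!\ge1/(e\sqrt W)$.

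Let $\omega\ne1$ be a $(2t)$-th root of unity. Since $1-\cos\varphi\ge2\varphi^2/\pi^2$ for $|\varphi|\le\pi$,
$$\big|\mathbb E[\omega^{N'_j}]\big|=e^{-\mu(1-\mathrm{Re}\,\omega)}\le e^{-2\mu/t^2}=e^{-4t}.$$
By Fourier inversion, $N'_j$ takes each residue modulo $2t$ with probability at most $\frac1{2t}+e^{-4t}$. Hence
$$\Pr[N'_j\bmod2t\in S_j]\le\tfrac12+te^{-4t}\le\tfrac12+e^{-4}<2^{-0.9}.$$
Finally, $t\le m/16$ and $m\ge32$ give $e\sqrt W\le m^2\le2^{m/2}$. The error probability is thus at most
$$e\sqrt W\cdot2^{-0.9m}\le2^{-0.4m}\le2^{-\sigma}.\qquad\square$$

*Proof of Theorem 1.2.*

*(Correctness.)* If $\sigma=n$, then $p>n$, and no $h$ is bad for any input. Otherwise $2^{-\sigma}\le\varepsilon/2$. In both cases, Lemma 3.1 gives $\Pr[h\text{ is bad for }x]\le\varepsilon/2$ for every $x$.

*(Privacy.)* Fix $x$ and condition on $h$. Given $\lambda$ and $\kappa$, the lookups are independent. By Lemma 2.2, the distribution of the transcript is then determined by $h$ and the vector $(y_j)_{j\in J}$.

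Given $\lambda$, this vector is uniform among the vectors with sum $\lambda\Phi_h(x)$. That sum is $0$ if $\Phi_h(x)=0$, and it is uniform in $\mathbb F\setminus\{0\}$ otherwise. So, given $h$, the distribution of the transcript depends on $x$ only through the decoder's output.

If $f(x)=f(x')$, the two conditional distributions are therefore equal unless $h$ is bad for $x$ or for $x'$. This gives $d_{\mathrm{TV}}(Z^x,Z^{x'})\le\varepsilon$.

*(Size.)* Each party sends an element of $[m]$, an element of $\mathbb Z_p$, an element of $\mathbb Z_{2t}$, and $(t+1)+2t$ elements of $\mathbb F$. This is $O(t\log p)$ bits, and $p\le64t^3(\sigma+t)$. $\square$

## 4 Size Required for Symmetric Functions

In this section we prove Theorem 1.3. It follows from a statement about alphabets.

**Theorem 4.1 (Small alphabets force a small period).** *Let $K\ge2$ be an integer. Suppose a symmetric function $f$ has a DRE with error at most $2^{-1300K^{10}}$ in which at least $10K^6$ parties have alphabets of size at most $K$. Then $\mathrm{per}(f)\le2K$.*

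*Proof of Theorem 1.3.* If $f$ is constant, then $\mathrm{per}(f)=1$ and there is nothing to prove. Otherwise $f$ depends on every variable. Since $\varepsilon<\frac12$, every party needs at least two messages, so the size $S$ is at least $n$.

Let $K=\lfloor2^{2S/n}\rfloor\ge4$. At least $n/2$ parties have alphabets of size at most $K$. By Theorem 4.1, one of the following holds:
$$\mathrm{per}(f)\le2K,\qquad n<20K^6,\qquad\log(1/\varepsilon)<1300K^{10}.$$
As $\mathrm{per}(f)\le n+1$, each case gives
$$\min\{\mathrm{per}(f),\log(1/\varepsilon)\}\le1300K^{10}\le K^{16}\le2^{32S/n}.\qquad\square$$

It remains to prove Theorem 4.1. Section 4.1 passes to a small set of parties, and Section 4.2 finds one interval of weights on which $f$ is periodic. Section 4.3 proves the main counting lemma, and Section 4.4 uses it to extend the interval one weight at a time.

### 4.1 Restricting to Few Parties

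**Lemma 4.2 (Restriction).** *Suppose $f$ has a DRE with error $\varepsilon$. Let $g$ be obtained from $f$ by fixing all input bits outside a set $I$ of $d$ parties, where $4^d\varepsilon<1$. Then $g$ has a perfectly correct DRE over the alphabets $(M_i)_{i\in I}$ with privacy error at most $3\cdot4^d\varepsilon$.*

*Proof.* Let $V$ be the tuple of messages sent by the parties outside $I$. It is the same random variable for all inputs $x\in\{0,1\}^I$. For $v$ in its support, let $e(v)$ be the sum of the following quantities, all computed conditioned on $V=v$:

- the decoding error on $x$, for each $x\in\{0,1\}^I$;
- the distance between the transcripts on $x$ and $x'$, for each pair $\{x,x'\}$ with $g(x)=g(x')$.

There are at most $2^d+\binom{2^d}2\le4^d$ terms, and each has expectation at most $\varepsilon$ over $V$. Fix $v$ with $e(v)\le4^d\varepsilon$, and condition on $V=v$.

The decoder is now correct on all $2^d$ inputs simultaneously with probability at least $1-4^d\varepsilon>0$. Condition on this event as well. The resulting encoding is perfectly correct. The second conditioning moves each transcript distribution by at most $4^d\varepsilon$, so the privacy error is at most $3\cdot4^d\varepsilon$. $\square$

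**Definition 4.3 ($K$-good encoding).** A DRE is *$K$-good* if it is perfectly correct, all its alphabets have size at most $K$, and its privacy error is at most $2^{-1296K^{10}}$.

### 4.2 Finding a Periodic Interval

The next lemma adapts the local periodicity argument of [HW26] to $K$-good encodings.

**Lemma 4.4 (Local period).** *Let $K\ge2$ and $r=10K^6$. If a symmetric function $g$ on $r$ bits has a $K$-good DRE, then there is an $a\in[2K]$ such that $g(j)=g(j+a)$ for at least $9K^4$ consecutive integers $j\in\{0,\dots,r-a\}$.*

*Proof.* Choose a set $S\subseteq\{0,\dots,2K\}$ of $K+1$ weights on which $g$ is constant. For $s\in S$, let $x^{(s)}=1^s0^{r-s}$. On one of these inputs, take a transcript $z$ of probability at least $K^{-r}$. The privacy error is less than $K^{-r}$, so for every $s\in S$ there is an outcome $\rho_s$ in which $Z^{x^{(s)}}=z$.

For each $i>2K$, two of these $K+1$ outcomes have the same value of $Z_i^1$. There are at most $K^2$ pairs of outcomes. Hence, for some $s<s'$ in $S$, the outcomes $\rho_s$ and $\rho_{s'}$ agree on $Z_i^1$ for all $i$ in a set $H\subseteq\{2K+1,\dots,r\}$ of size at least $(r-2K)/K^2\ge9K^4$.

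Let $0\le\ell\le|H|$, and change the same $\ell$ bits in $H$ from 0 to 1 in both $x^{(s)}$ and $x^{(s')}$. The resulting transcripts, under $\rho_s$ and $\rho_{s'}$ respectively, are still equal. Perfect correctness gives $g(s+\ell)=g(s'+\ell)$. Take $a=s'-s$. $\square$

### 4.3 Encodings That Isolate the Zero Input

A *cube* in $M_1\times\dots\times M_d$ is a product of two-element subsets of the $M_i$. The following bound is proved in Appendix A.

**Lemma 4.5 (Dimension bound [BCPP26]).** *Let $Y\subseteq U\subseteq M_1\times\dots\times M_d$, where each $|M_i|\le q$. Suppose that for every $z\in Y$ there is a cube $Q_z\subseteq U$ with $Q_z\cap Y=\{z\}$. Then $|Y|\le(1-1/q)^d\,|U|$.*

We now derive a version that tolerates statistical error and needs only a weak form of privacy.

**Lemma 4.6 (Isolation).** *Let $d,q\ge2$ and $a\in[d]$, and put $\eta=2^{-4d^2\log^2q}$. Suppose an encoding for $d$ parties has alphabets of size at most $q$ and satisfies the following.*

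1. *For every $x\ne0^d$, the supports of $Z^x$ and $Z^{0^d}$ are disjoint.*
2. *For every $x$, there is an $x'$ that is zero outside its first $a$ coordinates and has $d_{\mathrm{TV}}(Z^x,Z^{x'})\le\eta$.*

*Then $d\le q(a\ln q+\ln2)$.*

*Proof.*

*Choosing a probability threshold.* For $j\ge0$, define
$$\tau_j=q^{-d-3dj},\qquad U_j=\{z:\ \Pr[Z^x=z]\ge\tau_j\text{ for some }x\}.$$
These sets are nested, and $1\le|U_0|\le|U_1|\le\dots\le q^d$. So there is an integer $j$ with $0\le j\le d\log q$ and
$$|U_{j+1}|\le2|U_j|.$$
Fix this $j$. Writing $D=d\log q\ge2$, we have $\tau_j/2\ge2^{-1-D-3D^2}\ge2^{-4D^2}=\eta$.

Call an outcome *heavy* if all $2^d$ of its transcripts lie in $U_{j+1}$. A union bound over inputs and transcripts gives
$$\Pr[\text{the outcome is not heavy}]\le2^dq^d\,\tau_{j+1}=(2/q^2)^d\,\tau_j\le\tau_j/4.\tag{1}$$
Let $Y\subseteq U_{j+1}$ be the set of values that $Z^{0^d}$ takes in heavy outcomes.

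*Upper bound on $|Y|$.* Condition 1, applied to the unit vectors, shows that $Z_i^0\ne Z_i^1$ in every outcome. The transcripts of a heavy outcome therefore form a cube in $U_{j+1}$. By condition 1 again, this cube meets $Y$ only in the transcript of $0^d$. Lemma 4.5 gives
$$|Y|\le e^{-d/q}|U_{j+1}|\le2e^{-d/q}|U_j|.\tag{2}$$

*Lower bound on $|Y|$.* Let $z\in U_j$. By condition 2, some $x'$ supported on the first $a$ coordinates satisfies
$$\Pr[Z^{x'}=z]\ge\tau_j-\eta\ge\tau_j/2.$$
By (1), some heavy outcome has $Z^{x'}=z$. In that outcome, $Z^{0^d}$ is an element of $Y$ that agrees with $z$ outside the first $a$ coordinates. Each element of $Y$ arises in this way from at most $q^a$ transcripts $z$. Thus
$$|U_j|\le q^a|Y|.\tag{3}$$

Since $U_j$ is nonempty, (2) and (3) give $e^{d/q}\le2q^a$, which is the claim. $\square$

### 4.4 Extending the Periodic Interval

**Lemma 4.7 (Extension).** *Let $K\ge2$, $a\in[2K]$, and $d=9K^4$. Suppose a symmetric function $g$ on $d$ bits has a $K$-good DRE, and $g(j)=g(j+a)$ for all $1\le j\le d-a$. Then $g(0)=g(a)$.*

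*Proof.* Suppose $g(0)\ne g(a)$. Independently of the given encoding, draw $\beta\in\mathbb Z_a^d$ uniformly subject to $\sum_i\beta_i=0$. Define a new encoding by
$$\widehat Z_i^{\,b}=\big(Z_i^b,\ (b+\beta_i)\bmod a\big).$$
Its alphabets have size at most $q:=2K^2$. On input $x$, the second components are uniform among the vectors with sum $|x|\bmod a$, and they are independent of the first components. We check the two conditions of Lemma 4.6.

A transcript of the new encoding determines both $g(|x|)$ and $|x|\bmod a$. If $x\ne0^d$ and $a$ divides $|x|$, then $g(|x|)=g(a)\ne g(0)$. So no nonzero input shares a transcript with $0^d$, which is condition 1.

For condition 2, take $x'=x$ when $x=0^d$. Otherwise, take $x'=1^j0^{d-j}$, where $j\in[a]$ and $j\equiv|x|\pmod a$. Then $g(j)=g(|x|)$, and the second components have the same distribution on $x$ and $x'$. Since $\log q\le2K$,
$$d_{\mathrm{TV}}(\widehat Z^x,\widehat Z^{x'})\le2^{-1296K^{10}}\le2^{-4d^2\log^2q}.$$

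Lemma 4.6 now gives $d\le2K^2(4K^2+1)<9K^4$, a contradiction. $\square$

*Proof of Theorem 4.1.* Call a party *small* if its alphabet has size at most $K$. For $K\ge2$,
$$3\cdot4^{10K^6}\cdot2^{-1300K^{10}}\le2^{-1296K^{10}}.$$
By Lemma 4.2, every restriction of $f$ to at most $10K^6$ small parties therefore has a $K$-good DRE.

Restrict $f$ to $10K^6$ small parties, setting all other bits to 0. Lemma 4.4 gives an $a\in[2K]$ such that the set
$$G=\{j\in\{0,\dots,n-a\}:\ f(j)=f(j+a)\}$$
contains $d=9K^4$ consecutive integers.

We claim that if $j\ge0$ and $j+1,\dots,j+d\in G$, then $j\in G$. Indeed, $j\le n-d$, so we can restrict $f$ to $d$ small parties while setting exactly $j$ of the other bits to 1. The restriction $g(\ell)=f(j+\ell)$ satisfies the hypotheses of Lemma 4.7. Hence $f(j)=f(j+a)$, as claimed.

By induction, the run of consecutive integers in $G$ extends down to $0$. To extend it upward, exchange $Z_i^0$ and $Z_i^1$ for every party. This gives a DRE, with the same alphabets and error, of the symmetric function $j\mapsto f(n-j)$. For this function, the role of $G$ is played by $\{n-a-j:j\in G\}$. The same argument then shows that the run in $G$ extends up to $n-a$.

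So $G=\{0,\dots,n-a\}$, and $\mathrm{per}(f)\le a\le2K$. $\square$

## Appendix A: Proofs of Known Lemmas

*Proof of Lemma 2.2.* The parties share independent uniform $\alpha_1,\dots,\alpha_b\in\mathbb Z_a$ and $R_1,\dots,R_{b-1}\in\mathcal T$. They set $R_b(s)=T(s-\sum_i\alpha_i)$, which also lies in $\mathcal T$.

Party $i$ sends $u_i=x_i+\alpha_i$. Party 1 also sends the value $R_1(u_1)$, viewed as a constant table. Each party $i\ge2$ also sends the table
$$Q_i(s)=R_i(s)-R_{i-1}(s-u_i).$$
With $s_i=u_1+\dots+u_i$, a telescoping sum gives
$$R_1(u_1)+\sum_{i=2}^bQ_i(s_i)=R_b(s_b)=y.\tag{4}$$
So the messages determine $y$.

The vector $u$ is uniform. Conditioned on $u$, the table $R_b$ is fixed, and the map $(R_1,\dots,R_{b-1})\mapsto(Q_2,\dots,Q_b)$ is a bijection of $\mathcal T^{b-1}$, because $R_{i-1}$ can be recovered from $R_i$ and $Q_i$. Hence $(u,Q_2,\dots,Q_b)$ is uniform. By (4), the remaining message $R_1(u_1)$ is determined by this tuple and $y$. $\square$

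*Proof of Lemma 4.5.* Let $\mathcal C$ be the $\mathbb F_2$-vector space of functions on $M_1\times\dots\times M_d$ that vanish outside $U$ and sum to zero along every axis-parallel line. Such a line meets a cube in zero or two points, so the indicator of each $Q_z$ lies in $\mathcal C$. These indicators are linearly independent, since their restrictions to $Y$ are distinct unit vectors. Thus $\dim\mathcal C\ge|Y|$.

Starting from $U$, do the following for $i=1,\dots,d$. Choose a most frequent symbol $e_i$ in coordinate $i$ among the remaining points, and delete the points $z$ with $z_i=e_i$. The set $U^*$ of surviving points has size at most $(1-1/q)^d|U|$.

Suppose $\varphi\in\mathcal C$ vanishes on $U^*$. We show that $\varphi(z)=0$ for every $z$, by induction on the number of indices $i$ with $z_i=e_i$. If there are none, then $z\in U^*$ or $z\notin U$, so $\varphi(z)=0$. If $z_i=e_i$, then every other point on the line through $z$ in direction $i$ has fewer such indices. The sum along that line then forces $\varphi(z)=0$.

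So restriction to $U^*$ is injective on $\mathcal C$, and $|Y|\le\dim\mathcal C\le|U^*|$. $\square$
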